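# Simpler Proofs for Learning in Multi-Follower Bayesian Stackelberg Games

Claude

*Autonomous unpublished manuscript*

## Abstract

A leader with $L$ actions commits to a mixed strategy, and $n$ followers respond optimally, each having $A$ actions and one of $K$ private types. Personnat, Lin, Hossain and Parkes (2025) studied $T$ rounds of this game with an unknown type distribution. When types are revealed after each round, they obtained regret $\mathcal O(\sqrt{\min\{L\log(nKAT),\,nK\}T})$ for independent types and $\mathcal O(\sqrt{\min\{L\log(nKAT),\,K^n\}T})$ for general types, with a lower bound of $\Omega(\sqrt{\min\{L,nK\}T})$. We give a short, self-contained proof of these three bounds. The upper bounds need only elementary counting, Hoeffding's lemma and Pinsker's inequality. The lower bound comes from one explicit game in which the followers vote, with no reductions. The proof also removes the $\log T$ factor and shows that, for fixed $A$, the lower bound is tight up to logarithmic factors even for correlated types. Their two regret rates for action feedback then follow from standard bandit theorems.

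## 1 Introduction

Stackelberg games describe situations in which one party announces a policy and the others react to it. A defender schedules patrols before attackers pick targets, and a platform sets its rules before users decide how to behave. The best policy depends on the followers' preferences. In the Bayesian model, these are determined by private types drawn from a known distribution (Conitzer & Sandholm, 2006).

A leader who does not know the distribution must learn it through play. With $n$ followers there are $K^n$ type profiles, so one might expect the cost of learning to be exponential in $n$. The main theorem of Personnat et al. (2025), comprising their Theorems 4.1–4.3, shows otherwise. If types are revealed, the leader can guarantee regret $\widetilde{\mathcal O}(\sqrt{LT})$, and this is nearly optimal when followers are numerous.

Their upper bounds combine best-response regions, pseudo-dimension, a graph search over the regions and estimates for learning distributions. Their lower bound starts from a hardness theorem for distribution learning and passes through two reductions. The second reduction simulates many followers from a stock of single-follower samples and must control the chance that the stock runs out.

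**Our Contributions:** We prove the same theorem without this machinery, and without using any lemma of Personnat et al. Section 3 replaces the strategy space by finite sets, so that a maximal inequality does the work of pseudo-dimension and a list of linear systems does the work of the graph search. Section 4 derives all the type-feedback upper bounds from one inequality.

The largest saving is in the lower bound. We let each follower cast a vote, and we pay the leader a clipped linear function of the total. Each vote then has influence of order $1/\sqrt n$, which yields the factor $\sqrt{nK}$ directly. Section 5 obtains the action-feedback rates, using different algorithms from those of Personnat et al. Table 1 compares the bounds.

*Table 1: Regret divided by $\sqrt T$, up to absolute constants. The lower bound assumes $K\ge2$ and $T\ge\min\{L,nK\}$.*

| | Type feedback, independent | Type feedback, general | Action feedback |
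|---|---|---|---|
| Upper bound, Personnat et al. | $\sqrt{\min\{L\log(nKAT),nK\}}$ | $\sqrt{\min\{L\log(nKAT),K^n\}}$ | $\min\{\sqrt{(nKA^2)^LL\log T},\,K^n\log T\}$ |
| Upper bound, here | $\sqrt{\min\{L\log(nKA),nK\}}$ | $\sqrt{\min\{L\log(nKA),\,nKA^2\log L,\,K^n\}}$ | $\min\{\sqrt{(nKA^2)^{L-1}},\,K^n\log T\}$ |
| Lower bound, both | $\sqrt{\min\{L,nK\}}$ | $\sqrt{\min\{L,nK\}}$ | $\sqrt{\min\{L,nK\}}$ |

**Related Works:** The ingredients of our upper bounds are known. Balcan et al. (2015) reduce online security games to approximate extreme points of best-response regions. Chen et al. (2026) give an exact reduction to vertices, with a binomial count, for security games in which the payoffs from several attackers add up. Our Lemma 3.1 is their argument in the present model. Lemma 3.2 is a direct covering version of the hyperplane counting that Balcan et al. (2017) use to bound pseudo-dimension. Guo et al. (2021) analyze the product empirical maximizer through Hellinger distance, and our treatment of independent types is a routine variant of theirs.

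Our lower bound uses the method of Assouad (1983) and the paired perturbations of Paninski (2008), which Personnat et al. also use. Guo et al. (2021) show that some optimization problem over product distributions needs $\Omega(nK/\epsilon^2)$ samples. That $n$ small biases add up to a signal $\sqrt n$ times larger is also familiar; see Kontorovich (2024) for a general form. What we add is a two-action Stackelberg game that realizes this effect for all $n$ and $K\ge 2$, under any tie-breaking rule.

For action feedback, Bernasconi et al. (2023) and Balcan et al. (2025) treat a strategy's vector of payoffs against all types as an arm of a linear bandit. We do the same. Bollini et al. (2026) study the different problem in which follower utilities are unknown.

## 2 Model

**Multi-Follower Bayesian Stackelberg Game:** The leader chooses $x$ in the simplex $\Delta$ of distributions on $[L]$. Follower $i\in[n]$ has a type $\theta_i\in[K]$ and takes an action $a_i\in[A]$. We assume $L,A\ge2$, since with $A=1$ there is nothing to learn. The leader's utility $u(\ell,\boldsymbol a)$ and the followers' utilities $v_i(\ell,a_i,\theta_i)$ are known and lie in $[0,1]$. They extend linearly to mixed strategies $x$. The type profile $\boldsymbol\theta$ has distribution $\mathcal D$, and types are *independent* if $\mathcal D=\mathcal D_1\times\dots\times\mathcal D_n$.

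**Definition 2.1 (Followers' Best Response).** Let $B_i(\theta_i,x)=\arg\max_a v_i(x,a,\theta_i)$. The response $\mathbf{br}(\boldsymbol\theta,x)$ is a profile in $\prod_iB_i(\theta_i,x)$ that maximizes $u(x,\cdot)$. We write
$$f_{\boldsymbol\theta}(x)=u(x,\mathbf{br}(\boldsymbol\theta,x)),\qquad U_{\mathcal D}(x)=\mathbb E_{\boldsymbol\theta\sim\mathcal D}\,f_{\boldsymbol\theta}(x).$$

This makes precise the convention of Personnat et al. that ties favor the leader. Section 6.1 treats followers who break ties separately.

**Online Learning Model:** In round $t$ the leader plays $x^t$, a fresh profile $\boldsymbol\theta^t\sim\mathcal D$ is drawn, and the followers play $\boldsymbol a^t=\mathbf{br}(\boldsymbol\theta^t,x^t)$. The leader then sees $\boldsymbol\theta^t$ under *type feedback*, and only $\boldsymbol a^t$ under *action feedback*.

**Definition 2.2 (Regret).** Let $x^*$ maximize $U_{\mathcal D}$; it exists by Lemma 3.1. Then
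$$\mathrm{Reg}(T)=\sum_{t=1}^T\big(U_{\mathcal D}(x^*)-U_{\mathcal D}(x^t)\big).$$

Running times count arithmetic operations and treat an evaluation of $f_{\boldsymbol\theta}(x)$ as one step. Some such convention is unavoidable: if all followers are indifferent, finding $\mathbf{br}$ means searching $A^n$ table entries. For generic follower utilities at most $2^{L-1}$ profiles tie at any $x$, so direct search fits within our time bounds.

## 3 Finitely Many Strategies: A Geometric Perspective

The best-response sets at $x$ are determined by the signs of the $m=nK\binom A2$ linear *comparison forms*
$$x\mapsto v_i(x,a,\theta_i)-v_i(x,a',\theta_i),\qquad i\in[n],\ \theta_i\in[K],\ a<a'.$$
We use these forms to build two finite sets of strategies, neither of which depends on $\mathcal D$. The proofs are in Appendix A.

### 3.1 Rounding Up to a Vertex

Consider the $m+L$ equations stating that a comparison form or a coordinate $x(\ell)$ is zero. Let $V$ be the set of points of $\Delta$ that are the unique solution of $\sum_\ell x(\ell)=1$ together with some $L-1$ of these equations.

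**Lemma 3.1.** *For every $\mathcal D$, the function $U_{\mathcal D}$ attains its maximum over $\Delta$ at a point of $V$. Moreover,*
$$|V|\le\binom{m+L}{L-1}\le\min\big\{(nKA^2)^{L-1},\ L^{nKA^2}\big\}.$$

### 3.2 Rounding to a Nearby Strategy

An algorithm may pick a maximizer outside $V$. To cover every choice, we use a second set.

**Lemma 3.2.** *There is a set $X\subseteq\Delta$ with $|X|\le(nKA^2(T+1))^L$ such that every $x\in\Delta$ has an $x'\in X$ satisfying $|f_{\boldsymbol\theta}(x)-f_{\boldsymbol\theta}(x')|\le L/T$ for all $\boldsymbol\theta$.*

## 4 Type Feedback

### 4.1 Learning Algorithms and Upper Bounds

Both algorithms of Personnat et al. form an estimate $\hat{\mathcal D}^t$ from the first $t$ profiles and then maximize $\hat U^t=U_{\hat{\mathcal D}^t}$. Both estimates are unbiased. Writing $U=U_{\mathcal D}$, we therefore have $U(x^*)=\mathbb E\,\hat U^t(x^*)\le\mathbb E\,\hat U^t(x^{t+1})$. The first round costs at most $1$, so
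$$\mathbb E\,\mathrm{Reg}(T)\le1+\sum_{t=1}^{T-1}\mathbb E\big[\hat U^t(x^{t+1})-U(x^{t+1})\big].\tag{1}$$

We bound the summands with two standard estimates, proved in Appendix B.1. For $Q$ supported within the support of $P$, let $\chi^2(Q\|P)=\sum_{z:P(z)>0}(Q(z)-P(z))^2/P(z)$.

**Lemma 4.1.** *If $\hat{\mathcal D}^t$ is the empirical distribution of $t$ samples and $S\subseteq\Delta$ is a fixed finite set, then*
$$\mathbb E\max_{x\in S}\big(\hat U^t(x)-U(x)\big)\le\sqrt{\frac{\log|S|}{2t}}.$$

**Lemma 4.2.** *(a) Let $P=\prod_jP_j$ and $Q=\prod_jQ_j$ be distributions on a finite product set, with each $Q_j$ supported within the support of $P_j$. For every $[0,1]$-valued function $f$,*
$$|\mathbb E_Qf-\mathbb E_Pf|\le\sqrt{\tfrac12\textstyle\sum_j\chi^2(Q_j\|P_j)}.$$
*(b) If $\hat P$ is the empirical distribution of $t$ samples from a distribution $P$ on $N$ points, then $\mathbb E\,\chi^2(\hat P\|P)\le(N-1)/t$.*

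**General Type Distributions:** The first algorithm uses the empirical joint distribution.

> **Algorithm 1.** Play any $x^1$. After round $t$, let $\hat{\mathcal D}^t$ be the empirical distribution of $\boldsymbol\theta^1,\dots,\boldsymbol\theta^t$, and play a maximizer $x^{t+1}$ of $\hat U^t$.

**Theorem 4.1.** *For every $\mathcal D$ and every choice of maximizers, Algorithm 1 has expected regret*
$$\mathcal O\big(\min\{\sqrt{LT\log(nKAT)},\ \sqrt{K^nT}\}\big).$$
*If the maximizers are taken from $V$, it runs in $\mathrm{poly}((nKA)^LLT)$ time, and its expected regret is also at most*
$$1+\sqrt{2T\log|V|}=\mathcal O\big(\sqrt{\min\{L\log(nKA),\ nKA^2\log L\}\,T}\big).$$

The proof (Appendix B.2) applies Lemma 4.1 to $X$ and to $V$, and Lemma 4.2 with a single factor.

**Independent Type Distributions:** The second algorithm estimates each marginal separately.

> **Algorithm 2.** Proceed as in Algorithm 1 with $\hat{\mathcal D}^t=\prod_i\hat{\mathcal D}^t_i$, where $\hat{\mathcal D}_i^t$ is the empirical distribution of $\theta_i^1,\dots,\theta_i^t$.

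**Theorem 4.2.** *For independent types and every choice of maximizers, Algorithm 2 has expected regret at most $1+\sqrt{2n(K-1)T}$. If the maximizers are taken from $V$, it runs in $\mathrm{poly}((nKA)^LLTK^n)$ time.*

The proof (Appendix B.3) applies Lemma 4.2 with $n$ factors. Running whichever algorithm has the smaller bound gives the following.

**Corollary 4.1.** *For independent types, expected regret $\mathcal O(\sqrt{\min\{L\log(nKA),nK\}T})$ is achievable.*

### 4.2 Lower Bound

**Theorem 4.3.** *Let $n,T\ge1$ and $L,K,A\ge2$. There is a game, with $u(\ell,\boldsymbol a)$ not depending on $\ell$, in which every type-feedback algorithm satisfies*
$$\mathbb E\,\mathrm{Reg}(T)\ge\tfrac1{144}\sqrt{\min\{L,nK,T\}\cdot T}$$
*for some distribution with independent types. This holds for randomized algorithms and for every tie-breaking rule.*

For $T\ge\min\{L,nK\}$ this is $\Omega(\sqrt{\min\{L,nK\}T})$. The conditions on $K$ and $T$ are necessary, because there is nothing to learn when $K=1$ and regret never exceeds $T$.

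The proof is in Appendix B.4. Each follower's types come in pairs, with one member of each pair slightly likelier, by a relative bias $\epsilon$. The leader can win the vote of either member but not of both. For $\epsilon\approx\sqrt{K/T}$ she backs the wrong member in a constant fraction of the pairs. Each vote has influence about $1/\sqrt n$, so she loses about $\epsilon\sqrt n$ per round.

The game keeps a strict margin between the two members of a pair. This matters because in the single-follower instance of Personnat et al., the uniform strategy leaves every type indifferent. Their analysis resolves these ties in a fixed way. If the ties went to the leader, that strategy would be optimal for every distribution.

Theorems 4.1 and 4.3 together close, for fixed $A$, the gap between $nK$ and $K^n$ that they left for general types.

**Corollary 4.2.** *Fix $A\ge2$, and let $K\ge2$ and $T\ge\min\{L,nK\}$. The minimax regret under type feedback with general types is $\sqrt{\min\{L,nK\}T}$, up to a factor $\mathcal O(\sqrt{\log(nKL)})$.*

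## 5 Action Feedback

By Lemma 3.1, the leader may restrict herself to $V$ and treat its points as arms. From $\boldsymbol a^t$ she computes the reward $u(x^t,\boldsymbol a^t)=f_{\boldsymbol\theta^t}(x^t)\in[0,1]$, whose conditional mean is $U(x^t)$. Two published bandit theorems now apply.

**Linear-bandit approach:** Suppose that the arms form a known finite set of vectors $z\in[0,1]^d$, and that rewards lie in $[0,1]$ with conditional mean $\langle z,\mu\rangle$ for an unknown $\mu$ with $\|\mu\|_2\le1$. For $T\ge2$, the OFUL algorithm has expected regret $\mathcal O(d\sqrt T\log T)$ (Abbasi-Yadkori et al., 2011, Theorem 3, with $\lambda=1$ and $\delta=1/T$). We take $d=K^n$, $z=(f_{\boldsymbol\theta}(x))_{\boldsymbol\theta}$ and $\mu=\mathcal D$.

**Theorem 5.1.** *Under action feedback, OFUL on $V$ has expected regret $\mathcal O(K^n\sqrt T\log T)$.*

**Finite-armed approach:** For $N$ arms with i.i.d. rewards in $[0,1]$, the MOSS algorithm has expected regret $\mathcal O(\sqrt{NT})$ (Audibert & Bubeck, 2009). We take $N=|V|$.

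**Theorem 5.2.** *Under action feedback, MOSS on $V$ has expected regret $\mathcal O(\sqrt{(nKA^2)^{L-1}T})$.*

Types determine the followers' responses, so the lower bound of Theorem 4.3 also holds under action feedback.

## 6 Discussion

Under type feedback, the upper bounds reduce to counting and two standard estimates, and the lower bound reduces to the influence of one vote. Under action feedback, the gap in Table 1 is still wide, and our arguments do not close it.

### 6.1 Other Tie-Breaking Rules

Suppose that each follower breaks ties by a fixed priority order, so that her action depends only on $x$ and her own type. Lemma 3.2 still holds, because $x$ and $x'$ in its proof then draw the same responses. The first claims of Theorems 4.1 and 4.2 use nothing else about ties, and Theorem 4.3 holds for every rule.

Maxima need not be attained under a priority rule. Measuring regret against the supremum and accepting $1/T$-approximate maximizers adds at most $1$ to the right side of (1). The claims involving $V$ do use ties in the leader's favor.

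### 6.2 Adversarial Types

Lemma 3.1 applies to the empirical distribution of any type sequence, so $V$ always contains a best fixed strategy in hindsight. The adversarial problem raised by Personnat et al. is therefore an experts problem on $V$ under type feedback, and a bandit problem on $V$ under action feedback. Balcan et al. (2015) and Chen et al. (2026) take this route for security games.

## A Appendix for Section 3

### A.1 Proof of Lemma 3.1

Fix $x\in\Delta$. Let $P\ni x$ be the polytope of all $y\in\Delta$ with $B_i(\theta_i,x)\subseteq B_i(\theta_i,y)$ for all $i$ and $\theta_i$. It is cut out of $\Delta$ by weak sign conditions on comparison forms, so its vertices lie in $V$.

The linear function $y\mapsto\mathbb E_{\boldsymbol\theta}\,u(y,\mathbf{br}(\boldsymbol\theta,x))$ equals $U_{\mathcal D}(x)$ at $x$. It is at most $U_{\mathcal D}(y)$ for $y\in P$, since ties favor the leader. It is maximized over $P$ at some vertex $y$, and hence $U_{\mathcal D}(x)\le U_{\mathcal D}(y)$.

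The bound $|V|\le\binom{m+L}{L-1}$ holds by definition. For the rest, apply $\binom{p+q}{p}=\prod_{j=1}^p(1+q/j)\le(q+1)^p$ with $\{p,q\}=\{L-1,m+1\}$ in both orders, and note that $m+2\le nKA^2$. ∎

### A.2 Proof of Lemma 3.2

We first show that $m$ linear forms on a $p$-dimensional space have at most $(2m+1)^p$ sign vectors in $\{-,0,+\}^m$. This is clear if $m=0$ or $p=0$. By induction, the first $m-1$ forms divide the space into at most $(2m-1)^p$ convex classes. If the last form is zero, it splits no class. Otherwise it splits a class into at most three parts, and only if the class meets its kernel. By induction the kernel meets at most $(2m-1)^{p-1}$ classes. The total is at most $(2m-1)^p+2(2m-1)^{p-1}\le(2m+1)^p$.

Now label each $x\in\Delta$ by the signs of the comparison forms and the integers $\lfloor Tx(\ell)\rfloor$, $\ell\in[L]$. Let $X$ contain one strategy for each label that occurs. Then
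$$|X|\le(2m+1)^L(T+1)^L\le(nKA^2(T+1))^L.$$
If $x$ and $x'$ share a label, they have the same best-response sets, and $|u(x,\boldsymbol a)-u(x',\boldsymbol a)|\le L/T$ for every $\boldsymbol a$. Maximizing over the common set of best-response profiles gives $|f_{\boldsymbol\theta}(x)-f_{\boldsymbol\theta}(x')|\le L/T$. ∎

## B Appendix for Section 4

### B.1 Proofs of Lemmas 4.1 and 4.2

*Lemma 4.1.* Hoeffding's lemma states that $\mathbb Ee^{\lambda(Y-\mathbb EY)}\le e^{\lambda^2/8}$ for $Y\in[0,1]$ (Hoeffding, 1963). By independence, $Z_x=\hat U^t(x)-U(x)$ satisfies $\mathbb Ee^{\lambda Z_x}\le e^{\lambda^2/(8t)}$. Jensen's inequality gives, for $\lambda>0$,
$$\mathbb E\max_{x\in S}Z_x\le\frac1\lambda\log\sum_{x\in S}\mathbb Ee^{\lambda Z_x}\le\frac{\log|S|}\lambda+\frac\lambda{8t}.$$
Optimizing over $\lambda$ proves the claim. ∎

*Lemma 4.2.* Pinsker's inequality states that $|\mathbb E_Qf-\mathbb E_Pf|\le\sqrt{\mathrm{KL}(Q\|P)/2}$ for $[0,1]$-valued $f$ (Tsybakov, 2009, Lemma 2.5). The divergence adds over factors, and $\log z\le z-1$ gives $\mathrm{KL}(Q_j\|P_j)\le\chi^2(Q_j\|P_j)$. This proves (a). For (b), $\hat P(z)$ has mean $P(z)$ and variance $P(z)(1-P(z))/t$. Hence $\mathbb E\,\chi^2(\hat P\|P)=\sum_{z:P(z)>0}(1-P(z))/t\le(N-1)/t$. ∎

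### B.2 Proof of Theorem 4.1

We bound the summand of (1) in three ways, and sum using $\sum_{t<T}\sqrt{c/(2t)}\le\sqrt{2cT}$.

1. Lemma 4.2(a), with one factor, bounds $\hat U^t(x)-U(x)$ for all $x$ at once. By Jensen's inequality and Lemma 4.2(b), the summand is at most $\sqrt{(K^n-1)/(2t)}$. The expected regret is at most $1+\sqrt{2K^nT}$.

2. By Lemmas 3.2 and 4.1, the summand is at most $2L/T+\sqrt{\log|X|/(2t)}$. The expected regret is at most $1+2L+\sqrt{2T\log|X|}$, which is $\mathcal O(\sqrt{LT\log(nKAT)})$ when $L\le T$. When $L>T$, the regret is at most $T\le\sqrt{LT}$.

3. If $x^{t+1}\in V$, which Lemma 3.1 permits, Lemma 4.1 bounds the summand by $\sqrt{\log|V|/(2t)}$. The expected regret is at most $1+\sqrt{2T\log|V|}$.

For the running time, list $V$ once by solving at most $(nKA^2)^{L-1}$ linear systems in $L$ unknowns. Then keep the running total $\sum_{\tau\le t}f_{\boldsymbol\theta^\tau}(x)$ for each $x\in V$, at a cost of $\mathcal O(|V|)$ steps per round. ∎

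### B.3 Proof of Theorem 4.2

The estimates $\hat{\mathcal D}_i^t$ are unbiased and mutually independent, so their product is unbiased and (1) applies. By Lemma 4.2 with $n$ factors and Jensen's inequality, the summand is at most $\sqrt{n(K-1)/(2t)}$. Summing gives the regret bound. Each round evaluates $\hat U^t$, a sum of $K^n$ terms, at the points of $V$, which gives the running time. ∎

### B.4 Proof of Theorem 4.3

**Parameters.** Put
$$M=\min\{L-1,T\},\quad k=\min\{\lfloor K/2\rfloor,M\},\quad r=\min\{n,\lfloor M/k\rfloor\},\quad d=rk.$$
Then $1\le d\le M$. If $r=\lfloor M/k\rfloor$, then $d\ge M/2$. Otherwise $r=n$ and $k=\lfloor K/2\rfloor$, so $d\ge nK/3$. In both cases $d\ge\frac14\min\{L,nK,T\}$.

The game has $r$ followers with $2k$ types and two actions each, and $d+1$ leader actions. To reach the stated sizes, add followers of fixed type whom $u$ ignores, types of probability zero, and copies of the follower action $-1$ and of the leader's spare action defined next.

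**The game.** The leader has one action for each $(i,j)\in[r]\times[k]$, and one spare action. A follower has a type $(j,s)\in[k]\times\{\pm1\}$ and casts a vote $a\in\{\pm1\}$. Her utility is
$$v_i(x,a,(j,s))=\frac12+\frac a2\left[s\Big(x(i,j)-\frac1{2d}\Big)-\frac1{4d}\right].$$
This is affine in $x$ with values in $[0,1]$, so it is a valid utility. The follower votes the sign of the bracket whenever the bracket is nonzero. The leader receives $\phi(a_1+\dots+a_r)$, where $\phi(z)$ is $\frac12+\frac z{6\sqrt r}$ clipped to $[0,1]$.

Let $\epsilon=\frac13\sqrt{k/T}$, so that $\epsilon\le\frac13$ and $r\epsilon^2\le1$. For $\sigma\in\{\pm1\}^{r\times k}$, let the followers' types be independent, with follower $i$ having type $(j,s)$ with probability $(1+\epsilon s\sigma_{ij})/(2k)$. Write $U_\sigma$ for the leader's expected utility.

**Step 1: A strategy is a guess at $\sigma$.** Set $g_{ij}(x)=1$ if $x(i,j)\ge\frac1{2d}$, and $g_{ij}(x)=-1$ otherwise. If $s\ne g_{ij}(x)$, the bracket is negative. So follower $i$ of type $(j,s)$ casts a vote at most $s\,g_{ij}(x)$, however ties are broken. Over her random type, this upper bound has mean
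$$\mu_i(x)=\frac\epsilon k\sum_j\sigma_{ij}g_{ij}(x)\in[-\epsilon,\epsilon].$$
Define $x_\sigma$ by $x_\sigma(i,j)=(1+\sigma_{ij})/(2d)$, with the remaining mass on the spare action. Against $x_\sigma$ the vote is exactly $s\sigma_{ij}$, which has mean $\epsilon$.

Let $\Phi(\mu)=\mathbb E\,\phi(Y_1+\dots+Y_r)$ for independent signs $Y_i$ with means $\mu_i$. Since $\phi$ is nondecreasing,
$$U_\sigma(x)\le\Phi(\mu(x)),\qquad U_\sigma(x_\sigma)=\Phi(\epsilon,\dots,\epsilon).$$

**Step 2: Wrong guesses are costly.** Fix $i$ and $\mu\in[-\epsilon,\epsilon]^r$, and let $Z=\sum_{i'\ne i}Y_{i'}$. Then $\mathbb EZ^2\le r+r^2\epsilon^2\le2r$, so $|Z|\le2\sqrt r$ with probability at least $\frac12$. On that event both $Z+1$ and $Z-1$ lie in $[-3\sqrt r,3\sqrt r]$, where $\phi$ has slope $1/(6\sqrt r)$. Therefore
$$\frac{\partial\Phi}{\partial\mu_i}=\frac12\,\mathbb E\big[\phi(Z+1)-\phi(Z-1)\big]\ge\frac1{12\sqrt r}.$$
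Integrating along the segment from $\mu(x)$ to $(\epsilon,\dots,\epsilon)$ gives
$$U_\sigma(x_\sigma)-U_\sigma(x)\ge\frac{\epsilon}{12k\sqrt r}\sum_{i,j}\big(1-\sigma_{ij}g_{ij}(x)\big).\tag{2}$$

**Step 3: Wrong guesses are frequent.** Draw $\sigma$ uniformly. Fix $t\le T$ and $(i,j)$, and condition on the other entries of $\sigma$ and on the algorithm's random seed. Then $x^t$ is a function of $\boldsymbol\theta^1,\dots,\boldsymbol\theta^{t-1}$. Let $P_\pm$ be the law of these profiles when $\sigma_{ij}=\pm1$.

The two laws are products that differ only in the $t-1$ factors belonging to follower $i$. Each such factor contributes
$$\chi^2=\frac{\epsilon^2}{k^2}\Big(\frac{2k}{1+\epsilon}+\frac{2k}{1-\epsilon}\Big)=\frac{4\epsilon^2}{k(1-\epsilon^2)}\le\frac1{2T}.$$
By Lemma 4.2(a),
$$\mathbb E\big[\sigma_{ij}g_{ij}(x^t)\big]=P_+\big(g_{ij}(x^t)=1\big)-P_-\big(g_{ij}(x^t)=1\big)\le\tfrac12.$$
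The same bound holds after removing the conditioning.

By (2), each round has expected regret at least
$$\frac{\epsilon}{12k\sqrt r}\cdot\frac{rk}2=\frac1{72}\sqrt{\frac dT}.$$
Summing over rounds, the expected regret averaged over $\sigma$ is at least $\frac1{72}\sqrt{dT}\ge\frac1{144}\sqrt{\min\{L,nK,T\}\,T}$. Some $\sigma$ attains at least this average. ∎
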